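\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cl[1]{\langle #1\rangle}
\newcommand\fmin{f_{\min}}
\newcommand\cL{\mathcal L}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}

\begin{document}
\title{A short proof of the polynomial-size encoding of all cuts of small
value in connectivity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oum and Soko\l{}owski proved that the sets of value $k$ of a connectivity
function on $n$ elements can be encoded by $O(n^{4k})$ triples, and that these
triples can be found in time $O(n^{2k+7}\gamma+n^{2k+8}+n^{4k+2})$, where
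$\gamma$ is the cost of one oracle call. We give a short proof of their
theorem, including the running time. It replaces their analysis of blocking
digraphs and skew matchings by one lemma on a maximal chain of minimum cuts.
A refinement of this lemma reduces the number of triples to $O(n^{3k})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V$ be a finite set. We call $f:2^V\to\mathbb Z$ a \emph{connectivity
function} if, for all $X,Y\subseteq V$,
\begin{enumerate}[label=\rm(\alph*)]
  \item $f(X)=f(V-X)$ (symmetry),
  \item $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ (submodularity), and
  \item $f(\emptyset)=0$.
\end{enumerate}
Edge cuts, vertex cuts, and cut-rank in graphs all give such functions, and so
does connectivity in matroids.

There may be exponentially many sets of a given small value, so we list them in
groups. By a \emph{triple} we mean $(A,B,\cP)$, where $A$ and $B$ are disjoint
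subsets of $V$ and $\cP$ is a partition of $V-(A\cup B)$. It \emph{describes}
the sets $A\cup\bigcup_{C\in\mathcal Q}C$ with $\mathcal Q\subseteq\cP$.

Our purpose is to give a short proof of the next theorem. It extends the low
rank structure theorem for cut-rank, due to Boja\'nczyk, Pilipczuk,
Przybyszewski, Soko\l{}owski, and Stamoulis~\cite[Theorem~6.1]{BPPSS}.

\begin{theorem}[Oum and Soko\l{}owski {\cite[Theorem~6.1]{OS}}]\label{thm:main}
For every connectivity function $f$ on a set $V$ of size $n$ and every integer
$k\ge0$, there is a list of $O(n^{4k})$ triples such that a set $X\subseteq V$
is described by a triple in the list if and only if $f(X)=k$. If one evaluation
of $f$ takes time $\gamma$, then such a list can be computed in time
$O(n^{2k+7}\gamma+n^{2k+8}+n^{4k+2})$.
\end{theorem}

The proof in~\cite{OS}, the only earlier one that we know, has two stages. The
first guesses sets $S$ and $T$ of size at most $k$ such that $X$ is a minimum
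cut between them. The second guesses at most $2k$ further elements, the
markers, which determine a triple describing~$X$. Most of the work lies in the
second stage. There, the minimum cuts are expressed as closed sets of a
blocking digraph, large skew matchings are excluded from this digraph by means
of an interpolation of $f$, and the closed sets of acyclic digraphs without
large skew matchings are encoded.

We keep the two-stage plan of~\cite{OS} but need none of these three steps.
Instead, we shrink $X$ along a maximal chain of minimum cuts. The value of the
part removed so far never decreases and never exceeds $2k$, and we place a
marker each time it increases. This is Lemma~\ref{lem:key}. The only result
that we use without proof is an algorithm for minimizing submodular functions,
and it is needed only for the running time.

With a different chain, $S$ can be chosen among the markers. This gives a
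stronger bound.

\begin{theorem}\label{thm:better}
Theorem~\ref{thm:main} holds with $O(n^{3k})$ triples and running time
$O(n^{2k+7}\gamma+n^{2k+8}+n^{3k+2})$.
\end{theorem}

Section~\ref{sec:prelim} collects known facts on minimum cuts.
Section~\ref{sec:chain} proves the lemma on chains, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:better}, which is not needed for Theorem~\ref{thm:main},
proves Theorem~\ref{thm:better} and shows that the exponent cannot be less
than~$2k$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $f$ is a connectivity function on a set $V$ of size $n\ge1$.
Submodularity for $P$ and $V-Q$, together with symmetry, gives the well-known
\emph{posimodular} inequality
\begin{equation}\label{eq:posi}
  f(P)+f(Q)\ge f(P-Q)+f(Q-P)\qquad\text{for all }P,Q\subseteq V.
\end{equation}
Taking $P=Q$ shows that $f$ is non-negative.

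For disjoint $S,T\subseteq V$, let
\[
  \fmin(S,T)=\min\{f(Z):S\subseteq Z\subseteq V-T\},
\]
and let $\cL(S,T)$ be the family of sets $Z$ attaining this minimum. Enlarging
$S$ or $T$ cannot decrease $\fmin(S,T)$. We will often use the classical fact
that \emph{$\cL(S,T)$ is closed under union and intersection}. Indeed, the
union and the intersection of two members lie between $S$ and $V-T$, and by
submodularity their values add up to at most $2\fmin(S,T)$.

The following theorem, applied to $Z\mapsto f(S\cup Z)$ on the subsets of
$V-(S\cup T)$, lets us evaluate $\fmin(S,T)$ in time $O(n^5\gamma+n^6)$.

\begin{theorem}[Orlin~\cite{Orlin}]\label{thm:orlin}
A minimizer of an integer-valued submodular function on the subsets of an
$n$-element set can be found in time $O(n^5\gamma+n^6)$, where $\gamma$ is the
time for one evaluation.
\end{theorem}

The next lemma uses a standard argument on lattices of sets; see Goemans and
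Ramakrishnan~\cite{GR} and Mizutani~\cite{Mizutani} for related results. Its
corollary, in the case $Q=V-P$, is the first stage of the original
proof~\cite[Lemma~2.3]{OS}.

\begin{lemma}\label{lem:step}
Let $P,Q\subseteq V$ be disjoint, let $S\subseteq P$, and let $T\subseteq Q$.
If $\fmin(S,T)<\fmin(P,Q)$, then $\fmin(S\cup\{s\},T\cup\{t\})>\fmin(S,T)$ for
some $s\in P$ and $t\in Q$.
\end{lemma}
\begin{proof}
Both $P$ and $Q$ are non-empty, because $\fmin(P,Q)>0=f(\emptyset)=f(V)$.
If the conclusion fails, then for all $s\in P$ and $t\in Q$, some
$Z_{st}\in\cL(S,T)$ contains $s$ but not~$t$. The set
$\bigcup_{s\in P}\bigcap_{t\in Q}Z_{st}$ then belongs to $\cL(S,T)$,
includes~$P$, and avoids~$Q$. So $\fmin(P,Q)\le\fmin(S,T)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:small}
If $\fmin(P,Q)=k$, then $\fmin(S,T)=k$ for some $S\subseteq P$ and
$T\subseteq Q$ with $\abs S,\abs T\le k$.
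\end{corollary}
\begin{proof}
Start with $S=T=\emptyset$ and apply Lemma~\ref{lem:step} as long as
$\fmin(S,T)<k$. Since $f$ is integer-valued, this takes at most $k$ steps.
\end{proof}

\section{Marking a maximal chain}\label{sec:chain}

Fix disjoint $S,T\subseteq V$. Let $\cL=\cL(S,T)$ and $k=\fmin(S,T)$, and let
$U$ be the largest member of~$\cL$. For $M\subseteq U$, let $\cl M$ be the
smallest member of $\cL$ that includes~$M$. For $A\in\cL$, an \emph{atom
over}~$A$ is a minimal non-empty set $C\subseteq V-A$ with $A\cup C\in\cL$.
Distinct atoms over $A$ are disjoint, because $\cL$ is closed under
intersection.

\begin{lemma}\label{lem:key}
Every $X\in\cL$ has a subset $M$ with $\abs M\le 2k$ such that $X$ is the union
of $\cl M$ and some atoms over $\cl M$.
\end{lemma}
\begin{proof}
Take a chain $X=R_0\supsetneq R_1\supsetneq\dots\supsetneq R_m$ in $\cL$ with
$m$ as large as possible. Let $C_i=R_{i-1}-R_i$ be the set removed in step $i$,
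and let $D_i=X-R_i$ be the set removed in the first $i$ steps. Every $Z\in\cL$
satisfies
\begin{equation}\label{eq:nosplit}
  R_m\subseteq Z\qquad\text{and}\qquad
  Z\cap C_i\in\{\emptyset,C_i\}\quad\text{for }1\le i\le m,
\end{equation}
as otherwise we could add $Z\cap R_m$ or $R_i\cup(Z\cap R_{i-1})$ to the chain.

Applying \eqref{eq:posi} to $D_i$ and $R_{i-1}$ gives
$f(D_i)+f(R_{i-1})\ge f(D_{i-1})+f(R_i)$, and applying it to $X$ and $R_m$
gives $f(X)+f(R_m)\ge f(D_m)$. All sets in the chain have value $k$, so
\[
  0=f(D_0)\le f(D_1)\le\dots\le f(D_m)\le 2k.
\]
Form $M$ by choosing one element of $C_i$ for each $i$ with
$f(D_i)>f(D_{i-1})$. Then $\abs M\le2k$. Let $A=\cl M$, and note that
$A\subseteq X$.

We show by induction on $i$ that $A\cup D_i\in\cL$. This is clear for $i=0$,
and the inductive step is trivial if $C_i\subseteq A$. Otherwise
$A\cap C_i=\emptyset$ by~\eqref{eq:nosplit}. Then no element of $C_i$ was
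chosen, so $f(D_i)=f(D_{i-1})$. Submodularity for $A\cup D_{i-1}$ and $D_i$,
whose intersection is $D_{i-1}$, gives
\[
  f(A\cup D_i)\le f(A\cup D_{i-1})+f(D_i)-f(D_{i-1})=k.
\]
As $S\subseteq A\cup D_i\subseteq V-T$, it follows that $A\cup D_i\in\cL$.

Consequently $A\cup C_i=(A\cup D_i)\cap(A\cup R_{i-1})$ belongs to $\cL$ for
$1\le i\le m$. By~\eqref{eq:nosplit}, each $C_i$ is therefore a subset of $A$
or an atom over~$A$. Finally, $R_m\subseteq A\subseteq X$ implies
$X=A\cup C_1\cup\dots\cup C_m$.
\end{proof}

\section{Final proof}\label{sec:proof}

It remains to list all choices of $S$, $T$, and $M$. To save oracle calls, we
store $\cL$ through the sets $\cl\emptyset$ and $\cl{\{v\}}$, in the usual way
that goes back to Birkhoff~\cite{Birkhoff}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Go through all disjoint $S,T\subseteq V$ with $\abs S,\abs T\le k$ and
$\fmin(S,T)=k$, and use the notation of Section~\ref{sec:chain} for each pair.
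For every $M\subseteq U$ with $\abs M\le2k$, output the triple $(A,B,\cP)$ in
which $A=\cl M$, $\cP$ is the set of all atoms over $A$, and $B$ consists of
the remaining elements of~$V$.

Every set described by this triple is a union of members of $\cL$, and so has
value~$k$. Conversely, let $f(X)=k$. Corollary~\ref{cor:small} with
$(P,Q)=(X,V-X)$ shows that $X\in\cL(S,T)$ for one of our pairs, and then
Lemma~\ref{lem:key} shows that one of our triples describes~$X$. Since $V$ has
at most $n^j+1\le2n^j$ subsets of size at most $j$, there are at most $4n^{2k}$
pairs to examine and at most $8n^{4k}$ triples.

For the running time, fix one of our pairs $(S,T)$. Some member of $\cL$
includes a set $P$ and avoids a set $Q$ if and only if $S\cup P$ and $T\cup Q$
are disjoint and $\fmin(S\cup P,T\cup Q)=k$. Testing this for all $P$ and $Q$
of size at most one takes $O(n^2)$ evaluations of $\fmin$, and it determines
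$U$, $\cl\emptyset$, and $\cl{\{v\}}$ for all $v\in U$. Given $M$, we compute
\[
  A=\cl\emptyset\cup\bigcup_{v\in M}\cl{\{v\}}
  \qquad\text{and}\qquad
  F_v=\cl{\{v\}}-A\quad\text{for all }v\in U-A.
\]
The set $A\cup F_v$ is the smallest member of $\cL$ that includes $A\cup\{v\}$.
Hence $F_w\subseteq F_v$ whenever $w\in F_v$, and the atoms over $A$ are
exactly the sets $F_v$ such that $\abs{F_w}=\abs{F_v}$ for all $w\in F_v$. So
each triple takes time $O(n^2)$ and no further oracle calls. By
Theorem~\ref{thm:orlin}, the total time is
\[
  O\bigl(n^{2k}\cdot n^2\cdot(n^5\gamma+n^6)+n^{4k}\cdot n^2\bigr)
  =O(n^{2k+7}\gamma+n^{2k+8}+n^{4k+2}).\qedhere
\]
\end{proof}

\section{Reducing the exponent}\label{sec:better}

So far we have guessed up to $3k$ elements of $X$, namely those of $S$ and~$M$.
We now show that $2k$ suffice, by continuing the chain down to the empty set.
The next lemma resembles a theorem of Beideman, Chandrasekaran, and
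Wang~\cite{BCW}, by which a near-minimum cut of a connected graph is the unique
minimum cut between two small sets of terminals. In place of uniqueness, we get
that the minimum cuts form a Boolean lattice.

\begin{lemma}\label{lem:refined}
Let $X\subseteq V$ and $k=f(X)$. There are a set $N\subseteq X$ with
$\abs N\le2k$ and a partition $\{C_1,\dots,C_m\}$ of $X$ such that the family
$\cK=\cL(N,V-X)$ satisfies
\[
  Z\cup C_i\in\cK\quad\text{and}\quad Z\cap C_i\in\{\emptyset,C_i\}
  \qquad\text{for all }Z\in\cK\text{ and }1\le i\le m.
\]
\end{lemma}
\begin{proof}
Let $R_0=X$. While $R_{i-1}\ne\emptyset$, let $R_i$ be maximal among the proper
subsets of $R_{i-1}$ of value at most $f(R_{i-1})$; the empty set is one such
subset. We end with $R_m=\emptyset$, and
\begin{equation}\label{eq:between}
  f(R)>f(R_{i-1})\ge f(R_i)\qquad
  \text{whenever }R_i\subsetneq R\subsetneq R_{i-1}.
\end{equation}
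As before, let $C_i=R_{i-1}-R_i$ and $D_i=X-R_i$.

For $D\subseteq X$, let $\phi(D)=f(D)-f(X-D)$. If $D\subseteq D'\subseteq X$,
then \eqref{eq:posi} for $D'$ and $X-D$ gives $\phi(D)\le\phi(D')$. So the
integers $d_i=\phi(D_i)-\phi(D_{i-1})$ are non-negative, and their sum is
$\phi(X)-\phi(\emptyset)=2k$. For $D_{i-1}\subseteq D\subseteq D_i$, the choice
of $R_i$ gives $f(X-D)\ge f(R_i)$, and so
\[
  f(D)=\phi(D)+f(X-D)\ge\phi(D_{i-1})+f(R_i)=f(D_i)-d_i.
\]
In other words, $\fmin(D_{i-1},V-D_i)\ge f(D_i)-d_i$. Starting from
$(D_{i-1},V-D_i)$, at most $d_i$ applications of Lemma~\ref{lem:step} with
$(P,Q)=(D_i,V-D_i)$ thus yield $N_i\subseteq C_i$ with $\abs{N_i}\le d_i$ and
\begin{equation}\label{eq:Ni}
  \fmin(D_{i-1}\cup N_i,V-D_i)=f(D_i).
\end{equation}
By adding an element of $C_i$ if necessary, we may assume that
$N_i\ne\emptyset$ whenever $d_i>0$. Let $N=N_1\cup\dots\cup N_m$, so that
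$\abs N\le2k$.

Let $Z\in\cK$ and $E_i=Z\cap C_i$. Since $N_i\subseteq E_i$, submodularity
and \eqref{eq:Ni} give
\[
  f(Z\cup D_{i-1})-f(Z\cup D_i)\ge f(D_{i-1}\cup E_i)-f(D_i)\ge0.
\]
As $Z\cup D_0=Z$ is a minimizer, all sets $Z\cup D_i$ belong to $\cK$, and
$f(D_{i-1}\cup E_i)=f(D_i)$ for all~$i$. Similarly,
\[
  f(Z\cup R_i)-f(Z\cup R_{i-1})\ge f(R_i\cup E_i)-f(R_{i-1})\ge0.
\]
Here the first inequality is submodularity. If $E_i\ne\emptyset$, then the
second is trivial or follows from~\eqref{eq:between}. If $E_i=\emptyset$, then
$N_i=\emptyset$, so $d_i=0$; as also $f(D_{i-1})=f(D_i)$, we get
$f(R_i)=f(R_{i-1})$.

Since $Z\cup R_m=Z$ is a minimizer, all sets $Z\cup R_i$ belong to $\cK$, and
$f(R_i\cup E_i)=f(R_{i-1})$ for all~$i$. Hence $E_i\in\{\emptyset,C_i\}$
by~\eqref{eq:between}, and
$Z\cup C_i=(Z\cup D_i)\cap(Z\cup R_{i-1})\in\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
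Run the algorithm of Section~\ref{sec:proof}, but only with the sets $M$ such
that $\abs S+\abs M\le2k$. The number of triples is at most
$\sum_{j=0}^k\binom nj\cdot2n^k\cdot2n^{2k-j}\le4e\,n^{3k}$, and the running
time follows as before.

Let $f(X)=k$; we must check that $X$ is still described. Take $N$,
$C_1,\dots,C_m$, and $\cK$ from Lemma~\ref{lem:refined}. Adding all $C_i$ to a
member of $\cK$ shows that $X\in\cK$, so $\fmin(N,V-X)=k$.
Corollary~\ref{cor:small} gives $S\subseteq N$ and $T\subseteq V-X$ of size at
most $k$ with $\fmin(S,T)=k$. Let $M=N-S$. Then $\abs S+\abs M\le2k$, and $\cK$
consists of the sets $Z\in\cL(S,T)$ with $M\subseteq Z\subseteq X$. In
particular, $A=\cl M$ belongs to~$\cK$. By Lemma~\ref{lem:refined}, each $C_i$
is a subset of $A$ or an atom over $A$. So the triple for $S$, $T$, and $M$
describes~$X$.
\end{proof}

The cycle, the usual example of a graph with many near-minimum cuts, limits any
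further improvement. Fix $k\ge1$, and let $f(X)$ be half the number of edges
leaving $X$ in a cycle on $n\ge3$ vertices. This is a connectivity function
with $2\binom n{2k}$ sets of value~$k$. Suppose that $(A,B,\cP)$ describes only
sets of value $k$, and let $W$ be the union of the parts of~$\cP$. The number
of edges between distinct parts $C$ and $C'$ equals
\[
  f(A\cup C)+f(A\cup C')-f(A)-f(A\cup C\cup C')=0.
\]
Since $A\ne\emptyset$, each part is a non-empty proper subset of $V$ and has
positive value. With~\eqref{eq:posi}, this gives
\[
  \abs{\cP}\le\sum_{C\in\cP}f(C)=f(W)\le f(A\cup W)+f(A)=2k.
\]
Thus each triple describes at most $4^k$ sets, and $\Omega(n^{2k})$ triples are
needed. We leave open whether $O(n^{2k})$ triples always suffice.

\end{document}
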